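\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newtheorem{thm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
{\theorembodyfont{\rmfamily} \newtheorem{rem}[theo]{Remark}}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}

\begin{document}

\centerline{\LARGE\sf Non-holomorphic extremals}
\medskip
\centerline{\LARGE\sf for the hyperelliptic Szpiro inequality}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An algebraic family of pointed hyperelliptic curves which attains the
optimal Szpiro bound is a Teichm\"uller curve. In genus one even a
symplectic family attaining the bound is a modular elliptic surface. We
show that this rigidity fails in every genus $g\geq 2$. For every
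numerical type allowed by the equality, over a base of any genus, we
construct a semistable symplectic fibration which attains the bound, has
Zariski dense monodromy in $Sp(2g,\R)$, and is not holomorphic.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec-intro}

For a semistable elliptic fibration over a curve of genus $b$, with
$D\geq 1$ singular fibers and $N$ vanishing cycles, Szpiro's inequality
reads $N\leq 6(2b-2+D)$. The inequality is a topological fact
\cite{abkp}, and so is the description of its equality case. Indeed,
equality means that the monodromy in $PSL(2,\R)$ has maximal Euler number.
By Goldman's theorem \cite{goldman}, in the form proved in \cite{biw} for
surfaces with boundary, such a representation uniformizes the punctured
base. Thus a symplectic torus fibration which attains the bound is one of
the modular surfaces of Shioda \cite{shioda}.

Bogomolov, Katzarkov and Pantev \cite{bkp}, motivated by a conjecture of
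Lockhart \cite{lockhart}, proved that $N\leq(4g+2)D$ for hyperelliptic
symplectic fibrations of genus $g$ over $S^2$ with a section and with
non-separating vanishing cycles. Braungardt and Kotschick \cite{bk} then
obtained inequalities of Szpiro type for arbitrary fibers. These results
raise the question of how much of the algebraic theory is a consequence of
the monodromy alone. In the algebraic theory the extremal families are
very special: by the work of Viehweg and Zuo \cite{vz} and M\"oller
\cite{moller}, equality in the Arakelov inequality for a line subbundle of
the Hodge bundle characterizes Teichm\"uller curves. In this note we show
that in higher genus the optimal inequality is still topological, but its
equality case is not.

We work in Lockhart's setting of hyperelliptic curves with a marked
Weierstrass point. A semistable symplectic fibration by such curves, with
non-separating vanishing cycles, will be called a {\em Weierstrass
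fibration} (see Definition~\ref{defi-W}). If its section has
self-intersection $-k$, then $N=4g(2g+1)k$, and the Milnor--Wood
inequality gives
\begin{equation} \label{eq-szpiro}
(4g-2)k\leq 2b-2+D, \quad\text{that is,}\quad
N\leq \frac{2g(2g+1)}{2g-1}\,(2b-2+D).
\end{equation}
We call the fibration {\em extremal} if equality holds. Our main result is
the following.

\begin{thm} \label{thm-main}
Let $g\geq 2$, $b\geq 0$, $D\geq 1$ and $k\geq 1$ be integers with
$2b-2+D=(4g-2)k$. There is an extremal Weierstrass fibration $f$ of genus
$g$, with $D$ singular fibers over a surface of genus $b$, such that:
\begin{itemize}
\item[(i)] the monodromy group of $f$ is Zariski dense in $Sp(2g,\R)$;
\item[(ii)] $f$ is not holomorphic, and neither is its pullback by any
finite cover branched only over the critical values.
\end{itemize}
For $b=0$ and $D=4g$ one can choose $f$ so that it becomes holomorphic
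when its critical points are moved into distinct fibers.
\end{thm}

The hypothesis on $(g,b,D,k)$ is just equality in \eqref{eq-szpiro}, so
the theorem covers every numerical type. Non-holomorphic Lefschetz
fibrations have long been known \cite{smith,os}. The point here is that
they occur on the optimal bound. Moreover, by the last assertion, the
obstruction need not be visible in the total space, or even in the
Hurwitz class of the vanishing cycles. It lies in the way the critical
points are grouped into fibers.

Our second result shows that the phenomenon is not confined to special
examples.

\begin{thm} \label{thm-all}
Let $f$ be a holomorphic extremal Weierstrass fibration of genus $g\geq 2$
with at least two singular fibers. There is a disk $U$ in the base,
containing two critical values, such that the restriction of $f$ to the
complement of $U$ is also a restriction of a non-holomorphic extremal
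Weierstrass fibration.
\end{thm}

Both theorems come from slitting two different Teichm\"uller curves along
arcs which join cusps, and regluing them to each other. This is in the
spirit of the hybrid lattices of Gromov and Piatetski-Shapiro \cite{gps}.
In the mapping class group the closest earlier construction we know is
that of Leininger and Reid \cite{lr}, who combine Veech groups along a
common parabolic subgroup. We glue along two multicurves at once, and it
is this which preserves equality in \eqref{eq-szpiro}. We do not classify
the extremal fibrations, and we do not obtain the optimal Szpiro
inequality for non-hyperelliptic fibers.

Section~\ref{sec-setup} translates Weierstrass fibrations into relations
in the braid group. Section~\ref{sec-angles} contains the short proof of
\eqref{eq-szpiro}, which we include to justify the word `extremal'. In
section~\ref{sec-holo} we determine what holomorphicity implies for an
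extremal fibration. Section~\ref{sec-polygons} gives the gluing
construction and a criterion for Zariski density. The theorems are proven
in section~\ref{sec-proof}, and section~\ref{sec-remarks} lists some
remaining questions.

\section{Weierstrass fibrations} \label{sec-setup}

Put $n=2g+1$. Let $C_g$ be the double cover of $S^2$ branched over
$\infty$ and over $n$ points of the plane. Let $\iota$ be the covering
involution and let $w\in C_g$ be the point over $\infty$. We denote by
$t_1,\ldots,t_{2g}$ the standard generators of the braid group $B_n$, by
$\Delta$ the Garside half twist, and by $\deg:B_n\to\Z$ the character with
$\deg t_i=1$. The element $\Delta^2$ is central and has degree $n(n-1)$.

Lifting to $C_g$ sends the $t_i$ to the right handed Dehn twists about a
chain of curves $c_1,\ldots,c_{2g}$, and sends $\Delta^2$ to $\iota$. By
\cite{bh} this identifies
\[
W_g:=B_n/\langle\Delta^4\rangle
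\]
with the centralizer of $\iota$ in the mapping class group of $(C_g,w)$.
The $\iota$-invariant non-separating curves in $C_g-\{w\}$ are the
preimages of the arcs joining two finite branch points. We call an element
of $B_n$ a {\em multitwist} if it is conjugate to
$t_1^{\ell_1}t_3^{\ell_3}\cdots t_{2g-1}^{\ell_{2g-1}}$, where the
$\ell_i$ are non-negative and not all zero.

\begin{defi} \label{defi-W}
A {\em Weierstrass fibration} is a semistable Lefschetz fibration
$f:X\to B$ with a section, whose monodromy in $W_g$ is given by a relation
\begin{equation} \label{eq-relation}
[x_1,y_1]\cdots[x_b,y_b]\;m_1\cdots m_D=\Delta^{4k}
\end{equation}
in $B_n$, where $D\geq 1$ and the $m_i$ are multitwists.
\end{defi}

Every such relation defines a fibration over a closed surface $B$ of genus
$b$, and $X$ carries a compatible symplectic form \cite[Chapter~10]{gs}.
Factors can be moved past one another at the cost of a conjugation, so the
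position of the commutators in \eqref{eq-relation} does not matter. Since
$\Delta^4$ lifts to the twist about a small circle around $w$, the section
has self-intersection $-k$. Applying $\deg$ to \eqref{eq-relation} we get
\begin{equation} \label{eq-N}
N=2k\,n(n-1)=4g(2g+1)k.
\end{equation}

Let $S\subset B$ be the set of critical values and let $B^\circ=B-S$. The
pullback of $f$ to a connected $d$-fold cover of $B^\circ$ extends to a
Weierstrass fibration. The numbers $N$, $k$ and $2b-2+D=-\chi(B^\circ)$
are all multiplied by $d$, so extremality is preserved.

We say that $f$ is {\em holomorphic} if, for some complex structure on
$B$, there is a semistable family of complex curves over $B$, smooth over
$B^\circ$, whose monodromy in the mapping class group of $C_g$ is
conjugate to that of $f$. Nothing is assumed about the section or the
involution.

\section{Displacement angles} \label{sec-angles}

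Let $F$ be a punctured surface of negative Euler characteristic with one
boundary circle $\partial$. Its mapping class group acts on the ideal
boundary of the universal cover of $F$ with one lift of $\partial$
removed. This is a line, on which the boundary twist $t_\partial$ acts as
a unit translation. The translation number $\op{rot}$ of this action is
the fractional Dehn twist coefficient. It has the following standard
properties \cite{ik,calegari}:
\begin{itemize}
\item $\op{rot}(t_\partial^e\phi)=e+\op{rot}(\phi)$;
\item $\op{rot}(\phi)=0$ if $\phi$ fixes an arc from $\partial$ to a
puncture;
\item $|\op{rot}(\phi\psi)-\op{rot}(\phi)-\op{rot}(\psi)|\leq 1$ and
$|\op{rot}([\phi,\psi])|\leq 1$.
\end{itemize}
Actions of this kind are a familiar tool for studying sections of
Lefschetz fibrations (see \cite[Section~6]{bkp}). We apply one at a finite
branch point.

\begin{prop} \label{prop-ineq}
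Every Weierstrass fibration satisfies \eqref{eq-szpiro}.
\end{prop}
{\bf Proof.} After passing to a cover of $B^\circ$ we may assume that all
braids in \eqref{eq-relation} are pure. Each $m_i$ is then a product of
full twists about disjoint circles, each enclosing two branch points.
Comparing linking numbers in \eqref{eq-relation}, we see that any given
pair of branch points is enclosed by exactly $2k$ of these twists.

Replace the first branch point by a boundary circle $\partial$, and let
$\partial_0$ be the outer boundary of the disk. Lift $m_i$ to the product
$\tilde m_i$ of the twists about the same circles, and lift $x_j,y_j$
arbitrarily. For some integer $e$ we have
\[
\prod_j[\tilde x_j,\tilde y_j]\;\tilde m_1\cdots\tilde m_D
=t_{\partial_0}^{2k}\,t_\partial^{e}.
\]
Forgetting the other branch points maps this relation to the mapping class
group $\Z$ of an annulus. This gives $2k(n-1)=2k+e$, so $e=(4g-2)k$.

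Now collapse $\partial_0$ to a puncture. Each $\tilde m_i$ fixes an arc
from $\partial$ to a puncture, and therefore
\[
e=\op{rot}(t_\partial^e\tilde m_D^{-1})
=\op{rot}\Big(\prod_j[\tilde x_j,\tilde y_j]\;
\tilde m_1\cdots\tilde m_{D-1}\Big).
\]
The last product has $b+D-1$ factors, and is not empty because $e>0$.
Hence $e\leq b+(b+D-2)$. \hfill $\Box$

\section{Extremal families of complex curves} \label{sec-holo}

We use four known results. Let $f:X\to B$ be a non-isotrivial stable
family of complex curves of genus $g\geq 2$, singular over $S$. Put
$E=f_*\omega_{X/B}$ and $\Omega=\Omega^1_B(\log S)$.

\begin{description}
\item[(R)] Two non-constant holomorphic maps from the universal cover of
$B^\circ$ to Teichm\"uller space coincide if they are equivariant for the
same monodromy homomorphism \cite{is}.
\item[(CH)] If the general fiber is hyperelliptic and all fibers are
irreducible, then $(8g+4)\deg E=gN$, where $N$ is the number of nodes in
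the fibers of the minimal regular model \cite[Proposition~4.7]{ch}.
\item[(S)] The Higgs bundle $E\oplus E^\vee$, with the Kodaira--Spencer
field $\theta:E\to E^\vee\otimes\Omega$, is polystable of degree zero. Its
direct summands correspond to the local subsystems of $R^1f_*{\mathbb C}$
on $B^\circ$ \cite{simpson}.
\item[(M)] Suppose that $R^1f_*\R$ has a rank two subvariation of Hodge
structure whose $(1,0)$-part $M$ has degree $\frac12\deg\Omega$. Then
$B^\circ$ is a finite unramified cover of the Teichm\"uller curve
generated by a one-form $\eta$ in a fiber of $M$. In particular the
monodromy consists of affine maps of the flat surface $(C_g,\eta)$.
Conversely, on such a cover of a Teichm\"uller curve the generating forms
span a line subbundle of $E$ of degree $\frac12\deg\Omega$ \cite{moller}.
\end{description}

\begin{prop} \label{prop-holo}
Let $f$ be a holomorphic extremal Weierstrass fibration of genus $g\geq
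2$. Then its monodromy preserves a plane in $H^1(C_g,\R)$. More precisely,
$B^\circ$ covers a Teichm\"uller curve generated by a one-form whose only
zero is the Weierstrass point $w$.
\end{prop}
{\bf Proof.} We write $f:X\to B$ for the stable model of a holomorphic
family with the given monodromy. The vanishing cycles of a multitwist do
not disconnect $C_g$, so all fibers are irreducible.

Let $\Phi$ be the classifying map to Teichm\"uller space. Since $\iota$
commutes with the monodromy, {\bf (R)} gives $\iota\circ\Phi=\Phi$. Thus
the fibers are hyperelliptic. The monodromy fixes the Weierstrass point
$w$, which therefore defines an algebraic section $s$ of $f$.

This section avoids the nodes. Indeed, a node of an irreducible stable
hyperelliptic curve is the limit of exactly two Weierstrass points, namely
those on the $\iota$-invariant vanishing cycle. This pair is determined by
the homology class of the cycle modulo $2$, and for our vanishing cycles
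it does not contain $w$.

Put ${\mathcal L}=s^*\omega_{X/B}=s^*{\mathcal O}_X(-s)$. The line bundle
$\omega_{X/B}(-(2g-2)s)$ is trivial on the generic fiber, and all fibers
are integral. Hence it equals $f^*M$ for a line bundle $M\subset E$.
Restricting to $s$ we find
\begin{equation} \label{eq-M}
M\cong{\mathcal L}^{2g-1}.
\end{equation}
Filter $E$ by the order of vanishing along $s$. The orders that occur are
$0,2,\ldots,2g-2$, so the graded pieces embed in ${\mathcal L},{\mathcal
L}^3,\ldots,{\mathcal L}^{2g-1}$. Thus $\deg E\leq g^2\deg{\mathcal L}$.
On the other hand $\deg E=g^2k$, by {\bf (CH)} and \eqref{eq-N}. It
follows that $\deg{\mathcal L}\geq k$, and by extremality
\[
\deg M\geq(2g-1)k=\tfrac12\deg\Omega>0.
\]

By {\bf (S)} we must have $\theta(M)\neq0$. Then
$M\oplus(\theta(M)\otimes\Omega^{-1})$ is a Higgs subsheaf of rank two and
of degree $2\deg M-\deg\Omega\geq0$. By {\bf (S)} again this degree is
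zero, so $\deg{\mathcal L}=k$, and the subsheaf comes from a rank two
complex subvariation ${\mathbb V}\subset R^1f_*{\mathbb C}$.

The $(1,0)$-part of $\overline{{\mathbb V}}$ is dual to the $(0,1)$-part
of ${\mathbb V}$, so it too has degree $(2g-1)k$. The graded pieces of
$E/M$ have smaller degree, so this $(1,0)$-part is $M$. The local system
${\mathbb V}\cap\overline{{\mathbb V}}$ thus contains $M$, which is not
flat. Hence ${\mathbb V}=\overline{{\mathbb V}}$, and {\bf (M)} applies.
\hfill $\Box$

\begin{rem} \label{rem-converse}
The converse also holds. Let $(C_g,\eta)$ be a hyperelliptic Veech surface
whose only zero is $w$. Each component of the complement of a family of
parallel core curves contains a zero, so this complement is connected.
Since $\iota$ acts by $-1$ on homology, it follows that every core curve
is $\iota$-invariant. Pass to a finite index subgroup of the affine group
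which acts trivially on $H_1(C_g,\Z/3)$. Its parabolic elements are
products of twists about core curves, and we obtain a holomorphic
Weierstrass fibration. It is extremal by \eqref{eq-M} and {\bf (M)}.
\end{rem}

\section{Polygons and braid relations} \label{sec-polygons}

Consider the multitwists
\[
\alpha=t_1t_3\cdots t_{2g-1},\qquad \beta=t_2t_4\cdots t_{2g},\qquad
\gamma=t_1\alpha .
\]
Since $\Delta t_i\Delta^{-1}=t_{n-i}$ and $n$ is odd, conjugation by
$\Delta$ interchanges $\alpha$ and $\beta$. We need two identities:
\begin{equation} \label{eq-roots}
\underbrace{\alpha\beta\alpha\cdots\alpha}_{n\text{ factors}}=\Delta,
\qquad\qquad (\gamma\beta)^{n-1}=\Delta^2 .
\end{equation}
The first is due to Brieskorn and Saito \cite[\S5]{bs}. For the second,
recall that $(t_1^2t_2\cdots t_{n-1})^{n-1}=\Delta^2$: this braid rotates
$n-1$ points about the remaining one. In the list
$t_1^2,t_2,\ldots,t_{n-1}$ non-adjacent terms commute. As for Coxeter
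elements, the products of these terms in different orders are therefore
conjugate, and $\gamma\beta$ is one of them.

\begin{defi} \label{defi-tiling}
A {\em tiling} of a closed oriented surface $B$ is a presentation of $B$
as a finite set of polygons with sides identified in pairs, in which each
polygon is of one of two types:
\begin{description}
\item[(I)] an $n$-gon with all corners labelled $\alpha$;
\item[(II)] a $(2n-2)$-gon with corners labelled alternately $\gamma$ and
$\alpha$.
\end{description}
\end{defi}

\begin{prop} \label{prop-tiling}
Suppose that a surface $B$ of genus $b$ has a tiling with $D$ vertices,
and that $2b-2+D=(4g-2)k$ for an integer $k$. Then the tiling gives rise
to an extremal Weierstrass fibration over $B$, whose critical values are
the vertices.
\end{prop}
{\bf Proof.} Remove a small open disk around each vertex. The remaining
surface is a deformation retract of $B^\circ$. It has a cell structure
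whose one-cells are the truncated edges and one boundary arc for each
corner, and whose two-cells are the truncated polygons.

We label the one-cells by elements of $\overline
B_n=B_n/\langle\Delta^2\rangle$. A truncated edge gets the label $\Delta$,
which is its own inverse in $\overline B_n$. A corner arc, oriented
counterclockwise about its vertex, gets the label of the corner. By
\eqref{eq-roots}, the words read around the two kinds of two-cells are
\[
(\alpha\Delta)^n=\alpha\beta\cdots\alpha\cdot\Delta^n=\Delta^{n+1},
\qquad
(\gamma\Delta\alpha\Delta)^{n-1}=(\gamma\beta)^{n-1}\Delta^{2n-2}
=\Delta^{2n}.
\]
Both are trivial in $\overline B_n$. The labels thus define a homomorphism
$\rho:\pi_1(B^\circ)\to\overline B_n$. It sends the loop around a vertex
of valence $v$, with $r$ corners labelled $\gamma$, to a conjugate of the
multitwist $\alpha^vt_1^r$.

Choose standard generators of $\pi_1(B^\circ)$. Lift the images of the
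peripheral generators to the corresponding multitwists $m_i\in B_n$, and
lift the others arbitrarily. We get a relation
$\prod[x_j,y_j]\prod m_i=\Delta^{2e}$ for some $e$. Suppose that there are
$p$ polygons of type I and $q$ of type II. Adding the degrees of all
corner labels gives
\[
e\,n(n-1)=p\,\frac{n(n-1)}{2}+q\,n(n-1).
\]
Cutting the polygons into triangles gives
\[
2(2b-2+D)=p(n-2)+2q(n-2).
\]
Hence $2b-2+D=(n-2)e$. So $e=2k$, and we have a relation
\eqref{eq-relation} with equality in \eqref{eq-szpiro}. \hfill $\Box$

\begin{rem}
The two types of polygons come from Veech's double regular $(2g+1)$-gon
and regular $4g$-gon \cite{veech}. Each of these flat surfaces has two
cylinder decompositions whose core curves form the chain
$c_1,\ldots,c_{2g}$, but the cylinders have different proportions. The
braid group does not record these proportions, which is why the polygons
can be glued.
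\end{rem}

Next we consider the action on $H=H_1(C_g,\R)$. Orient the $c_i$ so that
$\langle c_i,c_{i+1}\rangle=1$. They form a basis of $H$. The generator
$t_i$ acts as $\exp(e_i)$, where $e_i(x)=\pm\langle x,c_i\rangle c_i$ with
a sign independent of $i$. Put
\[
L=\op{Span}(c_1,c_3,\ldots,c_{2g-1}),\qquad
L'=\op{Span}(c_2,c_4,\ldots,c_{2g}).
\]
These are transverse Lagrangian subspaces. They are interchanged by
$\Delta$, and $\Delta^2$ acts on $H$ as $-1$.

Let $\Gamma\subset Sp(H)$ be a subgroup and let $\fg$ be the Lie algebra
of its Zariski closure. We call a Lagrangian $P\subset H$ {\em vanishing}
for $\Gamma$ if some element of $\fg$ has both kernel and image equal to
$P$. The logarithm of a unipotent element of $\Gamma$ lies in $\fg$. So if
$\Gamma$ contains $\pm x\alpha^vt_1^rx^{-1}$, with $v\geq1$ and $r\geq0$,
then $xL$ is vanishing.

\begin{lem} \label{lem-grading}
Let $P$ and $Q$ be transverse vanishing Lagrangians. Then the operator
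$h(P,Q)$, equal to $1$ on $P$ and to $-1$ on $Q$, belongs to $\fg$.
\end{lem}
{\bf Proof.} Let $u,v\in\fg$ have kernel and image $P$ and $Q$
respectively. Put $u_j=(uv)^ju$ and $h_j=(uv)^j-(vu)^j$. From $u^2=v^2=0$
we get
\[
[u_j,v]=h_{j+1},\qquad [h_1,u_j]=2u_{j+1}.
\]
By induction $h_j\in\fg$ for all $j\geq1$. The operator $uv$ is invertible
on $P$ and zero on $Q$, while $vu$ is invertible on $Q$ and zero on $P$.
By the Cayley--Hamilton theorem there is a polynomial $\pi$ without
constant term such that $\pi(uv)=1$ on $P$ and $\pi(vu)=1$ on $Q$. Then
$h(P,Q)=\pi(uv)-\pi(vu)$ is a linear combination of the $h_j$.
\hfill $\Box$

\begin{prop} \label{prop-dense}
Suppose that, for some choice of the three signs, the five Lagrangians
\[
L,\quad L',\quad \alpha^{\pm1}L',\quad \gamma^{\pm1}L',\quad
\beta^{\pm1}L
\]
are vanishing for $\Gamma$. Then $\Gamma$ is Zariski dense in $Sp(H)$.
\end{prop}
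{\bf Proof.} Let $z\in\mathfrak{sp}(H)$ vanish on $L$ and have image in
$L$. Then $\exp(z)L'$ is transverse to $L$, and
\[
h(L,\exp(z)L')=\exp(z)\,h(L,L')\exp(-z)=h(L,L')-2z.
\]
So Lemma~\ref{lem-grading} shows that $\log\alpha$ and $\log\gamma$ lie in
$\fg$. Interchanging $L$ and $L'$, we also get $\log\beta\in\fg$. In
particular $e_1=\log\gamma-\log\alpha\in\fg$.

Assume that $e_1,\ldots,e_j\in\fg$, with $j<2g$. Subtracting the initial
terms from $\log\alpha$ or $\log\beta$, we find that
$z=e_{j+1}+e_{j+3}+\cdots$ lies in $\fg$. But
\[
[z,[z,e_j]]=[e_{j+1},[e_{j+1},e_j]]=\pm2e_{j+1}.
\]
Hence all the $e_i$ lie in $\fg$.

Finally, identify $\mathfrak{sp}(H)$ with $\op{Sym}^2H$, so that $e_i$
corresponds to $c_i^2$. Up to non-zero factors we have
$[c_ic_j,c_{j+1}^2]=c_ic_{j+1}$ for $i\leq j$. So the $e_i$ generate
$\mathfrak{sp}(H)$. \hfill $\Box$

\section{The proofs of Theorems~\ref{thm-main} and \ref{thm-all}}
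\label{sec-proof}

{\bf Proof of Theorem~\ref{thm-main}.} Start with one polygon of type II.
Attach to it successively $4k-2$ polygons of type I, each along a single
side. The result is a polygon with
\[
2+4k(n-2)=2(2b+D-1)
\]
sides. Identify these sides according to the word
\[
[x_1,y_1]\cdots[x_b,y_b]\,z_1z_1^{-1}\cdots z_{D-1}z_{D-1}^{-1}.
\]
This gives a tiling of a surface of genus $b$ with $D$ vertices. Let $f$
be the extremal fibration provided by Proposition~\ref{prop-tiling}, and
let $\Gamma\subset Sp(H)$ be its monodromy group.

Choose an edge which separates the polygon of type II from a polygon of
type I. At one of its ends the two adjacent corners are labelled $\gamma$
and $\alpha$. At the other end both are labelled $\alpha$. Place the base
point at the first end of the truncated edge. Suppose that a path from the
base point, made of one-cells, carries the word $x$. Following this path,
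going around the vertex at its end and returning, we see that $xL$ is
vanishing for $\Gamma$. We use five paths:
\begin{itemize}
\item the constant path, which gives $L$;
\item the chosen edge, which gives $\Delta L=L'$;
\item each of the two adjacent corner arcs, followed by the next edge,
which give $\alpha^{\pm1}L'$ and $\gamma^{\mp1}L'$;
\item the chosen edge, followed by a counterclockwise corner arc and the
next edge, which gives $\Delta\alpha\Delta L=\beta L$.
\end{itemize}
Proposition~\ref{prop-dense} now proves (i).

A subgroup of finite index in $\Gamma$ is again Zariski dense. Since
$g\geq2$, it preserves no plane in $H^1(C_g,\R)$. The pullbacks of $f$ to
finite covers of $B^\circ$ are extremal, so (ii) follows from
Proposition~\ref{prop-holo}.

For the last assertion we write down an explicit relation. Let
$a_1,\ldots,a_n$ be the sequence $\alpha,\beta,\ldots,\alpha$, and put
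\[
u_j=(a_1\cdots a_{j-1})\,a_j^2\,(a_1\cdots a_{j-1})^{-1},\qquad
v_j=\gamma^{-j}\beta\gamma^{j}.
\]
By \eqref{eq-roots} we have
\[
u_1=\alpha^2,\quad u_2=\alpha\beta^2\alpha^{-1},\quad
u_{n-1}=\beta^{-1}\alpha^2\beta,\quad u_n=\beta^2,
\]
and
\begin{equation} \label{eq-two}
\begin{split}
\Delta^2&=a_1\cdots a_na_n\cdots a_1=u_n\cdots u_1,\\
\Delta^2&=(\gamma\beta)^{n-1}=\gamma^{n-1}v_{n-2}\cdots v_1\beta .
\end{split}
\end{equation}
Multiply the two relations and move the last $\beta$ to the front:
\begin{equation} \label{eq-explicit}
\beta^3\cdot u_{n-1}\cdots u_2\cdot(\alpha^2\gamma^{n-1})\cdot
v_{n-2}\cdots v_1=\Delta^4 .
\end{equation}
The left side is a product of $2n-2=4g$ multitwists. So it defines an
extremal fibration with $b=0$ and $k=1$. The factors
$\alpha^2\gamma^{n-1}$, $\beta^3$, $u_2$, $v_1$ and $u_{n-1}$ show that
$L$, $L'$, $\alpha L'$, $\gamma^{-1}L'$ and $\beta^{-1}L$ are vanishing.
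Hence (i) and (ii) hold as before.

Now split the factors of \eqref{eq-explicit} into single half twists. The
rearrangements in \eqref{eq-two} and the final cyclic permutation are
compositions of Hurwitz moves. Thus the factorization is Hurwitz
equivalent to a positive word in $t_1,\ldots,t_{2g}$ representing
$\Delta^4$. By Garside's theorem \cite{garside}, two positive words
representing the same braid are related by the braid relations, and these
are realized by Hurwitz moves. So our factorization is Hurwitz equivalent
to $(t_1\cdots t_{2g})^{4g+2}$. This is the monodromy of the holomorphic
Lefschetz fibration obtained by perturbing $y^2=x^{2g+1}+t^{4g+2}$. The
theorem is proven. \hfill $\Box$

\bigskip

\noindent
{\bf Proof of Theorem~\ref{thm-all}.} By Proposition~\ref{prop-holo}, the
punctured base of $f$ covers the Teichm\"uller curve of a Veech surface
$(C_g,\eta)$ with a single zero. Its punctures correspond to periodic
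directions, and the vanishing cycles are the core curves of the cylinders.

Some periodic direction has at least two cylinders. Indeed, suppose that a
direction has only one. A saddle connection on the top of that cylinder
also appears on its bottom. Joining the two copies gives a transverse
cylinder, which does not fill the surface because $g\geq2$. Its direction
is periodic by the Veech dichotomy \cite{veech}.

Join a puncture with at least two cylinders to a different puncture by an
embedded geodesic arc, and let $U$ be a disk neighborhood of this arc. A
lift of the arc determines two transverse periodic directions, which we
may take to be horizontal and vertical. Let ${\mathcal A}$ and ${\mathcal
B}$ be the corresponding systems of core curves.

The flat surface is a union of rectangles, one for each point of
${\mathcal A}\cap{\mathcal B}$, whose sides are the heights of the two
cylinders that cross there \cite{thurston}. Replace all the heights by
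positive integers, in such a way that the new heights of the horizontal
cylinders are not proportional to the old ones. We get a square-tiled
surface $(C_g,\eta')$ with the same zero, the same involution, and the
same systems ${\mathcal A}$ and ${\mathcal B}$. By
Remark~\ref{rem-converse} it gives an extremal Weierstrass fibration $f'$.
We may choose the corresponding Fuchsian group inside $\Gamma(2)$. The
geodesic between the horizontal and vertical directions then projects to
an embedded arc joining two distinct punctures.

Choose base points next to the two arcs, on opposite sides. The relations
of $f$ and $f'$ can then be written as
\[
m_{\mathcal A}\,m_{\mathcal B}\,R=\Delta^{4k},\qquad
m'_{\mathcal A}\,R'\,m'_{\mathcal B}=\Delta^{4k'}.
\]
Here $m_{\mathcal A},m'_{\mathcal A}$ are multitwists about ${\mathcal
A}$, and $m_{\mathcal B},m'_{\mathcal B}$ are multitwists about ${\mathcal
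B}$. The words $R$ and $R'$ collect the remaining multitwists and the
commutators. Inserting the second relation into the first gives
\[
(m_{\mathcal A}m'_{\mathcal A})\,R'\,(m'_{\mathcal B}m_{\mathcal B})\,R
=\Delta^{4(k+k')}.
\]
This defines a Weierstrass fibration $f''$ over a surface of genus $b+b'$,
with $D+D'-2$ singular fibers. Both sides of \eqref{eq-szpiro} are
additive under this operation, so $f''$ is extremal. The block $R$
exhibits the restriction of $f$ to $B-U$ as a restriction of $f''$.

It remains to show that $f''$ is not holomorphic. For a one-form $\xi$ let
$V_\xi\subset H^1(C_g,\R)$ be the plane spanned by its real and imaginary
parts. The classes in $V_\eta$ which vanish on ${\mathcal A}$ form a line.
This line is Poincar\'e dual to the sum of the curves of ${\mathcal A}$,
weighted by the heights of their cylinders. The same holds for
$V_{\eta'}$. The curves of ${\mathcal A}$ are linearly independent in
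homology, so $V_\eta\neq V_{\eta'}$.

Since $-\chi(B^\circ)\geq6$, the group $\pi_1(B^\circ-U)$ is a
non-elementary Fuchsian group, and it contains a hyperbolic element. Hence
the monodromy group of $f''$ contains a pseudo-Anosov class $\phi$ which
is affine for $\eta$. In the same way it contains a pseudo-Anosov class
$\phi'$ which is affine for $\eta'$.

If a pseudo-Anosov class is affine for $\xi$, then its eigenvalues of
largest and smallest modulus on $H^1(C_g,\R)$ are simple, and their
eigenvectors span $V_\xi$ \cite[Theorem~5.3]{mcmullen}. Were $f''$
holomorphic, Proposition~\ref{prop-holo} would make both $\phi$ and
$\phi'$ affine for a single form $\xi$. This would give
$V_\eta=V_\xi=V_{\eta'}$, a contradiction. \hfill $\Box$

\section{Concluding remarks} \label{sec-remarks}

The construction leaves several questions open.

\bigskip

\noindent
{\bf (i)} Is the number of extremal fibrations of a given type finite?

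For holomorphic fibrations this follows from the theorem of Arakelov and
Parshin. Our tilings produce only finitely many examples for each
$(g,b,D)$. So it is possible that finiteness survives on the bound
\eqref{eq-szpiro}, although holomorphicity does not.

\bigskip

\noindent
{\bf (ii)} Classify the extremal fibrations.

All the examples above are assembled from pieces of Teichm\"uller curves.
We do not know whether every extremal fibration arises in this way. Nor do
we know whether an extremal fibration whose monodromy preserves a plane in
$H^1(C_g,\R)$ must be holomorphic.

\bigskip

\noindent
{\bf (iii)} Treat non-hyperelliptic fibers.

The sum along an arc used in the proof of Theorem~\ref{thm-all} makes
sense for Teichm\"uller curves in any stratum. The missing step is an
analogue of Proposition~\ref{prop-holo}. There the involution forced the
zero of the one-form to move holomorphically, and we have no substitute
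for this in general.

\begin{thebibliography}{ABKP}

\bibitem[ABKP]{abkp} J.~Amor\'os, F.~Bogomolov, L.~Katzarkov, T.~Pantev,
{\em Symplectic Lefschetz fibrations with arbitrary fundamental groups},
J. Differential Geom. 54 (2000).

\bibitem[BH]{bh} J.~Birman, H.~Hilden, {\em On isotopies of homeomorphisms
of Riemann surfaces}, Ann. of Math. 97 (1973).

\bibitem[BKP]{bkp} F.~Bogomolov, L.~Katzarkov, T.~Pantev, {\em
Hyperelliptic Szpiro inequality}, arXiv:math/0106212.

\bibitem[BK]{bk} V.~Braungardt, D.~Kotschick, {\em Clustering of critical
points in Lefschetz fibrations and the symplectic Szpiro inequality},
Trans. Amer. Math. Soc. 355 (2003).

\bibitem[BS]{bs} E.~Brieskorn, K.~Saito, {\em Artin-Gruppen und
Coxeter-Gruppen}, Invent. Math. 17 (1972).

\bibitem[BIW]{biw} M.~Burger, A.~Iozzi, A.~Wienhard, {\em Surface group
representations with maximal Toledo invariant}, Ann. of Math. 172 (2010).

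\bibitem[Ca]{calegari} D.~Calegari, {\em scl}, MSJ Memoirs 20, 2009.

\bibitem[CH]{ch} M.~Cornalba, J.~Harris, {\em Divisor classes associated
to families of stable varieties, with applications to the moduli space of
curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem[Ga]{garside} F.~Garside, {\em The braid group and other groups},
Quart. J. Math. Oxford 20 (1969).

\bibitem[Go]{goldman} W.~Goldman, {\em Topological components of spaces of
representations}, Invent. Math. 93 (1988).

\bibitem[GS]{gs} R.~Gompf, A.~Stipsicz, {\em 4-manifolds and Kirby
calculus}, Amer. Math. Soc., 1999.

\bibitem[GPS]{gps} M.~Gromov, I.~Piatetski-Shapiro, {\em Non-arithmetic
groups in Lobachevsky spaces}, Publ. Math. IH\'ES 66 (1988).

\bibitem[IS]{is} Y.~Imayoshi, H.~Shiga, {\em A finiteness theorem for
holomorphic families of Riemann surfaces}, in Holomorphic functions and
moduli II, MSRI Publ. 11, Springer, 1988.

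\bibitem[IK]{ik} T.~Ito, K.~Kawamuro, {\em Essential open book foliations
and fractional Dehn twist coefficient}, Geom. Dedicata 187 (2017).

\bibitem[LR]{lr} C.~Leininger, A.~Reid, {\em A combination theorem for
Veech subgroups of the mapping class group}, Geom. Funct. Anal. 16 (2006).

\bibitem[Lo]{lockhart} P.~Lockhart, {\em On the discriminant of a
hyperelliptic curve}, Trans. Amer. Math. Soc. 342 (1994).

\bibitem[Mc]{mcmullen} C.~McMullen, {\em Billiards and Teichm\"uller
curves on Hilbert modular surfaces}, J. Amer. Math. Soc. 16 (2003).

\bibitem[M\"o]{moller} M.~M\"oller, {\em Variations of Hodge structures of
a Teichm\"uller curve}, J. Amer. Math. Soc. 19 (2006).

\bibitem[OS]{os} B.~Ozbagci, A.~Stipsicz, {\em Noncomplex smooth
4-manifolds with genus-2 Lefschetz fibrations}, Proc. Amer. Math. Soc. 128
(2000).

\bibitem[Sh]{shioda} T.~Shioda, {\em On elliptic modular surfaces}, J.
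Math. Soc. Japan 24 (1972).

\bibitem[Si]{simpson} C.~Simpson, {\em Harmonic bundles on noncompact
curves}, J. Amer. Math. Soc. 3 (1990).

\bibitem[Sm]{smith} I.~Smith, {\em Lefschetz fibrations and the Hodge
bundle}, Geom. Topol. 3 (1999).

\bibitem[Th]{thurston} W.~Thurston, {\em On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\bibitem[Ve]{veech} W.~Veech, {\em Teichm\"uller curves in moduli space,
Eisenstein series and an application to triangular billiards}, Invent.
Math. 97 (1989).

\bibitem[VZ]{vz} E.~Viehweg, K.~Zuo, {\em Numerical bounds for semi-stable
families of curves or of certain higher-dimensional manifolds}, J.
Algebraic Geom. 15 (2006).

\end{thebibliography}

\end{document}
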